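\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Fully nonlinear equations by the maximum principle]
{A maximum principle proof of existence for some prescribed curvature
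equations on Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yuan's existence theorems for fully nonlinear
elliptic equations on Hermitian manifolds, under the original hypotheses.
The gradient bound comes from a two-point maximum principle, with no
Liouville theorem, stability estimate or auxiliary Monge--Amp\`ere equation.
The second order estimates, on the boundary and inside, are proved in full.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a connected Hermitian manifold of complex dimension
$n\ge2$. Its first Chern--Ricci form is
$\Ric_\omega=-\ddbar\log\det(\omega_{i\bar j})$, and the trace $R_\omega$ of
this form is the Chern scalar curvature. The problem of prescribing
$\Ric_\omega$ was solved by Yau \cite{Yau} on closed K\"ahler manifolds and
by Tosatti--Weinkove \cite{TW} on closed Hermitian manifolds. In a conformal
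class one prescribes instead a function of the eigenvalues of a Chern--Ricci
form; see Angella--Calamai--Spotti \cite{ACS} for the trace and
Guan--Qiu--Yuan \cite{GQY} for nonlinear functions.

Yuan \cite{Y} studied this problem on manifolds with boundary and on
noncompact manifolds. We reprove the four theorems in the introduction of
that paper (Theorems 1.1, 1.6, 1.7 and 1.10 there). The first is the
Hermitian counterpart of a result of Aviles--McOwen \cite{AM2}.

\begin{theorem}\label{thm-yamabe}
Suppose that $(M,\omega)$ is complete and noncompact, that $R_\omega\le0$ on
$M$, and that $R_\omega\le-\delta<0$ outside a compact set. Then among the
smooth metrics $e^u\omega$ of Chern scalar curvature $-1$ there is a largest
one, and it is complete.
\end{theorem}

The other three concern the equation
\begin{equation}\label{eq}
f\big(\lambda(\chi+\ddbar u)\big)=\psi e^{\Lambda u}.
\end{equation}
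Here $\chi$ is a smooth real $(1,1)$-form, $\psi>0$ is smooth, $\Lambda>0$ is
a constant, and $\lambda(\cdot)$ denotes eigenvalues with respect to $\omega$.
Following \cite{CNS}, $\Gamma\subsetneq\R^n$ is an open symmetric convex cone
with vertex $0$ containing the positive cone, and $f$ is smooth, symmetric
and concave in $\Gamma$. We always assume that $f$ is continuous on
$\bar\Gamma$ and
\begin{equation}\label{positive}
f>0\ \text{ in }\Gamma,\qquad f=0\ \text{ on }\partial\Gamma .
\end{equation}
For the Dirichlet problem we also need
\begin{equation}\label{unbounded}
\lim_{t\to+\infty}f(\lambda_1,\dots,\lambda_{n-1},\lambda_n+t)=+\infty
\quad\text{for all }\lambda\in\Gamma .
\end{equation}
Put $\Gamma_\infty=\{\lambda'\in\R^{n-1}:(\lambda',R)\in\Gamma
\text{ for some }R>0\}$.

\begin{definition}
A real $(1,1)$-form is \emph{admissible} if its eigenvalues lie in $\Gamma$.
A $C^2$ function $u$ is \emph{admissible} if $\chi_u:=\chi+\ddbar u$ is, and
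\emph{pseudo-admissible} if $\lambda(\chi_u)\in\bar\Gamma$. Let
$\bar M=M\cup\partial M$ have smooth boundary, with a defining function
$\rho_0<0$ in $M$. The boundary is \emph{$\Gamma_\infty$-admissible} if the
Levi form, that is, the restriction of $\ddbar\rho_0$ to
$H=\ker\partial\rho_0$, has its eigenvalues in $\Gamma_\infty$ along
$\partial M$.
\end{definition}

\begin{theorem}\label{thm-dirichlet}
Assume \eqref{unbounded}. Let $\bar M$ be compact with smooth
$\Gamma_\infty$-admissible boundary, and suppose that some function in
$C^2(\bar M)$ is admissible. Then for all $\varphi\in C^\infty(\partial M)$
and $0<\psi\in C^\infty(\bar M)$, equation \eqref{eq} has exactly one
admissible solution with $u=\varphi$ on $\partial M$, and
$u\in C^\infty(\bar M)$.
\end{theorem}

\begin{theorem}\label{thm-infinite}
Assume $\Gamma_\infty=\R^{n-1}$ and $\sup_\Gamma f=+\infty$. Let $\bar M$ be
compact with smooth nonempty boundary, and let $0<\psi\in C^\infty(\bar M)$.
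Then among the admissible solutions of \eqref{eq} in $M$ that tend to
$+\infty$ at $\partial M$ there is a smallest one, and it is smooth.
\end{theorem}

\begin{theorem}\label{thm-noncompact}
Assume $\Gamma_\infty=\R^{n-1}$ and $\sup_\Gamma f=+\infty$. Let $M$ be
noncompact and without boundary. Suppose that $\underline v\in C^2(M)$ is
pseudo-admissible and
$f(\lambda(\chi_{\underline v}))\ge\psi e^{\Lambda\underline v}$ outside a
compact set $Z$. Then \eqref{eq} has a largest admissible solution $u$. It is
smooth, and $u\ge\underline v-C$ for some constant $C$.
\end{theorem}

Most of the work lies in Theorem \ref{thm-dirichlet}. The proof in \cite{Y}
bounds $|\partial\bar\partial u|$ by $C(1+\sup|\partial u|^2)$, through a long
boundary analysis and the method of Hou--Ma--Wu \cite{HMW} and
Sz\'ekelyhidi \cite{Sz}. It then bounds the gradient by blow-up, using
Sz\'ekelyhidi's extension of the Liouville theorem of Dinew--Ko\l odziej
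\cite{DK}. Theorem \ref{thm-infinite} is deduced there with the help of partial
uniform ellipticity, Bernstein-type interior estimates and the solution of the
singular Yamabe problem \cite{AM1}.

The Liouville theorem has recently been avoided in related settings.
Chu--Liu \cite{CL} treat $k$-Hessian equations on K\"ahler manifolds by
combining the estimate of \cite{HMW} with a modulus of continuity, and
Guo--Song \cite{GS} obtain a direct gradient estimate for concave equations
on closed Hermitian manifolds. Both rely on stability estimates proved with
auxiliary Monge--Amp\`ere equations. See also \cite{HZZ} for a second order
estimate for $k$-Hessian equations that is linear in the gradient.

Our proof is closest to \cite{CL} for the gradient and to \cite{Y}
elsewhere. It is shorter for the following reasons.
\begin{enumerate}
\item The modulus of continuity follows from one application of the maximum
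principle on $\bar M\times\bar M$ (Lemma \ref{lem-modulus}). The logarithmic
penalty and the passage to a gradient bound are those of \cite{CL}. The
factor $e^{\Lambda u}$ takes the place of the stability estimate, so unlike
\cite{CL,GS} we do need $\Lambda>0$.
\item On the boundary, a one-line matrix inequality replaces the eigenvalue
perturbation lemma of \cite{Y}. The barrier for the tangential Hessian needs
no linear correction, and the mixed derivatives are estimated with
holomorphic vector fields tangent to $\partial M$ to second order.
\item The estimate of Hou--Ma--Wu type is proved in coordinates in which no
torsion terms appear, and with no division into cases.
\item When $\Gamma_\infty=\R^{n-1}$, an explicit barrier and the classical
theory of uniformly elliptic equations give all the interior estimates.
\end{enumerate}
We quote only standard facts on symmetric functions of eigenvalues, linear
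elliptic theory, the Evans--Krylov--Safonov estimate and elementary
differential topology.

Section \ref{sec-geom} derives the geometric conclusions and
Section \ref{sec-prelim} collects preliminaries.
Theorems \ref{thm-dirichlet}, \ref{thm-infinite} and \ref{thm-noncompact} are
proved in Sections \ref{sec-dirichlet}, \ref{sec-infinite} and
\ref{sec-noncompact}. The two second order estimates are postponed to
Sections \ref{sec-boundary} and \ref{sec-global}.

\section{Geometric conclusions}\label{sec-geom}

For $\tilde\omega=e^u\omega$ we have
$\Ric_{\tilde\omega}=\Ric_\omega-n\ddbar u$. If $f$ is homogeneous of degree
$\varsigma>0$, the curvature equation
$f(\lambda(-\tilde\omega^{-1}\Ric_{\tilde\omega}))=\psi$ is therefore
\eqref{eq} with $\chi=-\Ric_\omega/n$, $\Lambda=\varsigma$ and
$n^{-\varsigma}\psi$ in place of $\psi$. The metric given by
Theorem \ref{thm-infinite} is then complete; see Remark \ref{rem-complete}.

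\begin{proof}[Proof of Theorem \ref{thm-yamabe}]
Let $\Delta u=\tr_\omega\ddbar u$. The equation $R_{e^u\omega}=-1$ reads
$\Delta u-R_\omega/n=e^u/n$. This is \eqref{eq} with $f=\sum\lambda_i$,
$\Gamma=\{\sum\lambda_i>0\}$, $\chi=-\Ric_\omega/n$, $\psi=1/n$ and
$\Lambda=1$, and all its solutions are admissible.
Theorem \ref{thm-noncompact} applies with $\underline v=\log\delta$. The
largest solution is bounded below, so $e^u\omega$ is complete.
\end{proof}

\section{Preliminaries}\label{sec-prelim}

\subsection{Properties of the operator}
Let $\cC$ be the set of Hermitian matrices with eigenvalues in $\Gamma$, and
put $F(A)=f(\lambda(A))$. We use the same letters for $(1,1)$-forms, read in
a unitary frame. The set $\cC$ is an open convex cone and $F$ is smooth and
concave on it \cite{CNS}. The trace is positive on $\cC$, as one sees by
averaging over permutations and using $0\notin\Gamma$. The closure $\bar\cC$
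contains the semipositive matrices. A positive concave function on
$[0,\infty)$ cannot decrease, so
\begin{equation}\label{monotone}
A+B\in\cC,\quad F(A+B)\ge F(A),\quad F'(A)B\ge0
\qquad(A\in\cC,\ B\in\bar\cC).
\end{equation}
By \eqref{positive},
\begin{equation}\label{compact}
\{A\in\cC:|A|\le C,\ F(A)\ge c\}\ \text{ is compact for }c>0 .
\end{equation}
In all our theorems $\sup f=+\infty$. For $A,B\in\cC$ we have $tB-A\in\cC$
when $t$ is large. Hence
\begin{equation}\label{rays}
F(tB)\to+\infty\ \text{ as }t\to+\infty,\ \text{ locally uniformly in }B\in\cC.
\end{equation}

Write $f_i=\partial f/\partial\lambda_i$ and $\cF=\sum f_i$. If
$\Gamma_\infty=\R^{n-1}$, the coordinate vectors $e_i$ lie in $\Gamma$. Then
$f(\lambda+te_n)\ge f(te_n)\to+\infty$, which is \eqref{unbounded}. Moreover
$e_i-\theta(1,\dots,1)\in\Gamma$ for some $\theta>0$, so \eqref{monotone} gives
\begin{equation}\label{uniform}
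f_i\ge\theta\cF\qquad(1\le i\le n).
\end{equation}
Thus \eqref{unbounded} holds in every case, and with concavity it implies
$f_i>0$. Finally, given $m$, choose $T$ with $F(TI)\ge m+1$. Where $f\le m$,
concavity gives $1\le T\cF-\sum f_i\lambda_i$. By \eqref{monotone},
\begin{equation}\label{trace}
\cF\ge1/T,\qquad 0\le\sum f_i\lambda_i\le T\cF .
\end{equation}

\subsection{A lemma on block matrices}
Let $\cC'$ be the set of Hermitian matrices of size $n-1$ with eigenvalues in
$\Gamma_\infty$. Equivalently, $B\in\cC'$ if $\diag(B,R)\in\cC$ for large $R$,
so $\cC'$ is an open convex cone containing the positive matrices. Write a
Hermitian $n\times n$ matrix as
$A=\left(\begin{smallmatrix}B&b\\ b^*&a\end{smallmatrix}\right)$.
If $A\in\cC$ then $B\in\cC'$, because $\diag(B,a)$ is the average of $A$ and
its conjugate by $\diag(1,\dots,1,-1)$.

\begin{lemma}\label{lem-block}
Given a compact set $\mathcal K\subset\cC'$ and $m>0$, there is $C$ such that
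$B\in\mathcal K$ and $a\ge C(1+|b|^2)$ imply $A\in\cC$ and $F(A)>m$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ with $\mathcal K-\epsilon I\subset\cC'$. The open sets
\[
\{B:\diag(B,R)\in\cC,\ F(\diag(B,R))>m\}
\]
increase with $R$, and they cover $\cC'$ by \eqref{unbounded}. So one of them
contains $\mathcal K-\epsilon I$. Now apply \eqref{monotone} to the inequality
$A\ge\diag(B-\epsilon I,\,a-|b|^2/\epsilon)$.
\end{proof}

\subsection{Comparison and regularity}
An admissible function $u$ is a \emph{subsolution} if
$F(\chi_u)\ge\psi e^{\Lambda u}$.

\begin{lemma}\label{lem-comparison}
Let $u_1$ be a subsolution and $u_2$ an admissible solution in a relatively
compact open set $\Omega$. If $\limsup(u_1-u_2)\le0$ at $\partial\Omega$, then
$u_1\le u_2$.
\end{lemma}

\begin{proof}
At an interior maximum of $u_1-u_2$ we have $\chi_{u_1}\le\chi_{u_2}$, so
$e^{\Lambda u_1}\le e^{\Lambda u_2}$.
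\end{proof}

For a solution $u$ we write $\g=\chi_u$ and $h=\psi e^{\Lambda u}$. Subscripts
on functions denote ordinary partial derivatives in holomorphic coordinates,
which, as in \cite{Y}, are available up to the boundary. In such coordinates
\eqref{eq} reads
\begin{equation}\label{local}
F(P\g P)=h,\qquad P=(\omega_{i\bar j})^{-1/2}.
\end{equation}

We use the Evans--Krylov estimate in the following form, due to Safonov
\cite{Saf}; see also \cite[Chapters 6 and 8]{CC} and \cite{SS}. Let $\Sigma$
be a smooth, relatively open, possibly empty part of the boundary of a
Euclidean domain $\Omega$. Let $u\in C^2(\Omega\cup\Sigma)$ have given smooth
values on $\Sigma$ and solve
\begin{equation}\label{bellman}
\inf_k\big(a_k^{pq}(x)\,\partial_p\partial_qu+c_k(x)\big)=0 ,
\end{equation}
where the $a_k$ are uniformly elliptic and $a_k,c_k$ are bounded in some
H\"older norm, uniformly in $k$. Then for some $\alpha>0$ the $C^{2,\alpha}$
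norm of $u$ on a compact subset of $\Omega\cup\Sigma$ is bounded in terms of
$\sup|u|$ and these data. Its use for complex equations follows Wang
\cite{Wang}.

\begin{lemma}\label{lem-regularity}
Let $u$ be a smooth admissible solution on a relatively open set
$V\subset\bar M$, with given smooth values on $V\cap\partial M$. Suppose that
$|u|\le C_0$ and that \eqref{uniform} holds at $\lambda(\g)$ throughout $V$.
Then on compact subsets of $V$ every derivative of $u$ is bounded in terms of
$C_0$, $\theta$ and the data.
\end{lemma}

\begin{proof}
Work in a relatively compact chart, and let $B$ range over the values of
$P\g P$. By concavity,
\[
\inf_B\frac{F(B)+F'(B)(P\g P-B)-h}{F'(B)I}=0,
\]
the infimum at a point being attained when $B$ is the value at that point.
This has the form \eqref{bellman}. The $a_B$ are uniformly elliptic by
\eqref{uniform} and uniformly smooth, and the $c_B$ are bounded by
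\eqref{trace}. In particular $u$ solves a linear uniformly elliptic equation
with bounded right-hand side. The Krylov--Safonov estimate
\cite[Sections 9.8--9.9]{GT} bounds $u$, hence $h$ and the $c_B$, in a
H\"older norm. We get a $C^{2,\alpha}$ bound, and \eqref{compact} and Schauder
theory give the rest.
\end{proof}

\section{The Dirichlet problem}\label{sec-dirichlet}

\subsection{Set-up}
Assume the hypotheses of Theorem \ref{thm-dirichlet}, and extend $\varphi$
smoothly to $\bar M$. We approximate the given admissible function in $C^2$ by
a smooth one and subtract it from the unknown. This changes $\psi$ and
$\varphi$, and makes $\chi$ itself admissible. Consider the problems
\begin{equation}\label{path}
F(\chi_u)=\big((1-t)F(\chi)+t\psi\big)e^{\Lambda u},\qquad
u|_{\partial M}=t\varphi,\qquad 0\le t\le1 .
\end{equation}
We estimate a smooth admissible solution $u$, writing $\psi,\varphi$ again for
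the data in \eqref{path}. Positive constants $C,c$ are independent of $u$ and
of the parameter in \eqref{path}, and may change from line to line.

At an interior maximum of $u$ we have $h\le F(\chi)$, and at an interior
minimum $h\ge F(\chi)$. Therefore
\begin{equation}\label{C0}
|u|\le C,\qquad c\le h\le C .
\end{equation}
Put $K=1+\sup_{\bar M}|\partial u|^2$. The next two propositions are proved in
Sections \ref{sec-boundary} and \ref{sec-global}. From this section their
proofs use only \eqref{C0} and Lemma \ref{lem-barrier}.

\begin{proposition}\label{prop-boundary}
$\sup_{\partial M}|\g|\le CK$.
\end{proposition}

\begin{proposition}\label{prop-global}
$\sup_{\bar M}|\g|\le C(K+\sup_{\partial M}|\g|)$.
\end{proposition}

\subsection{Barriers near the boundary}

\begin{lemma}\label{lem-barrier}
There are a defining function $\rho<0$ of $M$ and constants
$\epsilon_0,\delta_0>0$ such that $d\rho\ne0$ and
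$\ddbar\rho-\epsilon_0\omega$ is admissible on $U=\{\rho\ge-\delta_0\}$.
Moreover
\begin{equation}\label{barrier}
|u-\varphi|\le C|\rho|\quad\text{on }\bar M .
\end{equation}
\end{lemma}

\begin{proof}
For $\rho=e^{N\rho_0}-1$, the form $\ddbar\rho$ is a positive multiple of
$\ddbar\rho_0+N\sqrt{-1}\partial\rho_0\wedge\bar\partial\rho_0$. By
Lemma \ref{lem-block} it is admissible along $\partial M$ for large $N$. This
gives the first assertion.

Now fix $\rho$. If $N_1$ is large, then on $U$ the form
$\chi_{\varphi+N_1\rho}$ is admissible with $F>\sup h$, by \eqref{rays}, while
$\chi_{\varphi-N_1\rho}$ has negative trace. So neither $\varphi+N_1\rho-u$ nor
$u-\varphi+N_1\rho$ has a maximum inside $U$. Both are nonpositive on
$\partial M$, and also on $\{\rho\le-\delta_0\}$ once
$N_1\delta_0\ge\sup|u-\varphi|$.
\end{proof}

\subsection{A modulus of continuity}
Fix a smooth embedding $\iota$ of $\bar M$ in a Euclidean space and write
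$|x-y|$ for $|\iota(x)-\iota(y)|$. This is comparable to the distance of
$\omega$. We double the variables, as in the theory of viscosity solutions
\cite{CIL}. The map $T$ below also appears in \cite{CL}, where it is credited
to Cheng and Xu.

\begin{lemma}\label{lem-modulus}
For every $t\in(0,\frac12]$ there is $r>0$, independent of $u$, such that
$|x-y|\le r$ implies $|u(x)-u(y)|\le Ct$.
\end{lemma}

\begin{proof}
Let $\eta=c_0t$, where $c_0\in(0,1)$ is a small constant independent of $t$.
By \eqref{C0} we can choose $r$, independent of $u$, with
$\eta\log(1+\eta^2/r^2)>\osc u$. Let $(x_0,y_0)$ be a maximum point on
$\bar M\times\bar M$ of
\[
W(x,y)=(1-t)u(x)-u(y)-\eta\log\big(1+|x-y|^2/r^2\big).
\]
From $W(x_0,y_0)\ge W(x_0,x_0)$ we get $d:=|x_0-y_0|\le\eta$. We claim that
\begin{equation}\label{claim}
u(x_0)-u(y_0)\le Ct .
\end{equation}
If one of the two points is on $\partial M$, this follows from
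\eqref{barrier}.

Otherwise both are interior, and for small $c_0$ they lie in one chart of a
fixed finite atlas. In that chart choose a complex affine map $T$ with
\[
T(x_0)=y_0,\qquad T^*\omega=\omega\ \text{ at }x_0,\qquad|dT-I|\le Cd .
\]
The map $\iota-\iota\circ T$ and its first two derivatives are $O(d)$ at $x_0$.
So $q(x)=|x-Tx|^2$ satisfies, at $x_0$,
\[
\ddbar\log(r^2+q)\le\frac{\ddbar q}{r^2+d^2}
\le\frac{Cd^2}{r^2+d^2}\,\omega\le C\omega .
\]
The function $W(x,Tx)$ has a local maximum at $x_0$, and $T$ is holomorphic.
Hence $T^*\ddbar u\ge(1-t)\ddbar u-C\eta\,\omega$ at $x_0$. Adding
$T^*\chi\ge\chi-Cd\,\omega$ gives
\[
T^*\g\ge(1-t)\g+t(\chi-Cc_0\omega)\quad\text{at }x_0 .
\]
Fix $c_0$ so small that $\chi-Cc_0\omega$ is admissible. Since $T$ is an
isometry at $x_0$, monotonicity, concavity and positivity of $F$ yield
$h(y_0)\ge(1-t)h(x_0)$. Taking logarithms,
\[
\Lambda\big(u(x_0)-u(y_0)\big)\le-\log(1-t)+Cd\le Ct ,
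\]
which is \eqref{claim}.

Thus $W\le Ct$ everywhere. For $|x-y|\le r$ this gives
$u(x)-u(y)\le Ct+tu(x)+\eta\log2\le Ct$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-dirichlet}}
Propositions \ref{prop-boundary} and \ref{prop-global} give $|\Delta u|\le CK$.
The scaled interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT}, with $p>2n$,
then shows that
\[
|\partial u(x)|\le\frac Cr\osc_{B_r(x)}u+CrK
\]
for small $r\le\dist(x,\partial M)$. Take
$r=\min\{\dist(x,\partial M),\,\vartheta K^{-1/2}\}$ with $\vartheta$ small. If
$r=\dist(x,\partial M)$, the oscillation is at most $Cr$ by \eqref{barrier}.
Otherwise it is at most $m(\vartheta K^{-1/2})$, where $m$ is independent of
$u$ and $m(0+)=0$, by Lemma \ref{lem-modulus}. Taking the supremum over $x$,
\[
\sqrt K\le C+C\Big(\vartheta+\frac{m(\vartheta K^{-1/2})}{\vartheta}\Big)\sqrt K .
\]
Fix $\vartheta$ with $C\vartheta\le\frac14$. For large $K$ the last term is at
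most $\frac12\sqrt K$. Hence $K\le C$, and so $|\g|\le C$.

By \eqref{compact}, $\lambda(\g)$ stays in a compact subset of $\Gamma$, on
which \eqref{uniform} holds for some $\theta>0$. Lemma \ref{lem-regularity}
bounds $u$ in every $C^k(\bar M)$. So the set of $t$ for which \eqref{path} has
a smooth admissible solution is closed. It contains $t=0$, where $u=0$. It is
open by the implicit function theorem and Schauder theory, since the
linearized operator is elliptic with zeroth order coefficient $-\Lambda h<0$.
This proves existence, and Lemma \ref{lem-comparison} gives uniqueness.\qed

\section{The Dirichlet problem with infinite boundary data}\label{sec-infinite}

In this section and the next, $\Gamma_\infty=\R^{n-1}$. Every smooth boundary
is then $\Gamma_\infty$-admissible, and \eqref{unbounded} and \eqref{uniform}
hold. The following construction is Yuan's \cite{Y}.

\begin{lemma}\label{lem-morse}
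If $\bar M$ is compact and connected with $\partial M\neq\emptyset$, there is
a positive $b\in C^\infty(\bar M)$ such that $\ddbar b$ is admissible.
\end{lemma}

\begin{proof}
Take a Morse function on the double of $\bar M$, and move its finitely many
critical points off $\bar M$ by a diffeomorphism. This gives $b_0$ with
$db_0\ne0$ on $\bar M$. The form
$\sqrt{-1}\partial b_0\wedge\bar\partial b_0$ is admissible because
$e_n\in\Gamma$. For $b=e^{Nb_0}$ and large $N$, so is
\[
\ddbar b=N^2b\,\big(\sqrt{-1}\partial b_0\wedge\bar\partial b_0
+N^{-1}\ddbar b_0\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-infinite}]
A large multiple of $b$ is an admissible function. By
Theorem \ref{thm-dirichlet} there are solutions $u_k$ with $u_k=k$ on
$\partial M$, and by Lemma \ref{lem-comparison} they increase with $k$.

We bound them above with the barrier of Loewner--Nirenberg \cite{LN}. On a
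closed coordinate ball $\{|z|\le r\}\subset M$ put $q=r^2-|z|^2$. At a maximum
point of $q^2e^{\Lambda u_k}$,
\[
\chi_{u_k}\le\chi-\frac2\Lambda\ddbar\log q\le Cq^{-2}\omega .
\]
The concave function $t\mapsto F(tI)$ grows at most linearly, so
$\psi e^{\Lambda u_k}\le Cq^{-2}$ at that point. Hence
$q^2e^{\Lambda u_k}\le C$ on the ball, with $C$ independent of $k$.

By Lemma \ref{lem-regularity}, $u_k$ converges in $C^\infty_{\rm loc}(M)$ to a
solution $u$, which is admissible by \eqref{compact}. Since $u\ge u_k$ for all
$k$, it tends to $+\infty$ at $\partial M$. Any admissible solution with this
property lies above every $u_k$ by Lemma \ref{lem-comparison}, hence above $u$.
\end{proof}

\begin{remark}\label{rem-complete}
If $f$ is homogeneous of degree $\Lambda$, then $e^u\omega$ is complete. To see
this, let $w=-2\log(\epsilon-\rho)-N$ on $\{\rho\ge-\delta\}$, where
$0<\epsilon\le\delta$. Then
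\[
\chi_w=\Big(\chi+\frac{2\ddbar\rho}{\epsilon-\rho}\Big)
+\frac{2\sqrt{-1}\partial\rho\wedge\bar\partial\rho}{(\epsilon-\rho)^2}.
\]
For small $\delta$ both terms are admissible, so
$F(\chi_w)\ge c(\epsilon-\rho)^{-2\Lambda}$. For large $N$, independent of
$\epsilon$, the function $w$ is thus a subsolution with $w\le u$ on
$\{\rho=-\delta\}$. Comparing and letting $\epsilon\to0$ gives
$e^u\ge c\rho^{-2}$ near $\partial M$.
\end{remark}

\section{Equations on noncompact manifolds}\label{sec-noncompact}

\begin{proof}[Proof of Theorem \ref{thm-noncompact}]
We argue by exhaustion, as in \cite{AM2,Y}. Let
$Z\subset M_1\Subset M_2\Subset\cdots$ be smoothly bounded connected domains
with union $M$. Apply Lemma \ref{lem-morse} to $\bar M_1$ and extend $b$ to a
smooth function with compact support in $M$.

For every $\epsilon>0$ the function $\underline v+\epsilon b$ is admissible on
$\bar M_1$, by \eqref{monotone}. Outside $Z$ we have
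$F(\chi_{\underline v})>0$, so $\underline v$ is admissible there. Hence for
small $\epsilon$ the function $\underline v+\epsilon b$ is also admissible on
the compact set $\operatorname{supp}b\setminus M_1$, and so on all of $M$. It
is a subsolution outside $\operatorname{supp}b$. For large $N$, therefore,
$\underline u=\underline v+\epsilon b-N$ is a subsolution on $M$.

Let $u^{(k)}$ be the solution on $M_k$ given by Theorem \ref{thm-infinite}. By
Lemma \ref{lem-comparison}, $u^{(k)}$ lies above $u^{(k+1)}$, above
$\underline u$, and above every admissible solution on $M$. By
Lemma \ref{lem-regularity} and \eqref{compact}, $u^{(k)}$ decreases to a
smooth admissible solution $u$. It is the largest one, and
$u\ge\underline u\ge\underline v-C$.
\end{proof}

\section{The boundary estimate}\label{sec-boundary}

\subsection{Preliminaries}
We return to the setting of Section \ref{sec-dirichlet}. Let
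$\cL=F^{i\bar j}\partial_i\partial_{\bar j}$ be the linearization of $F$ at
$\g$, and put $S=\sum f_i|\lambda_i|$. All coordinates below come from a fixed
finite atlas by changes with bounded coefficients, so the constants are
uniform.

Apply a coordinate derivative $D$ to \eqref{local}. With $A=P\g P$,
\[
DA=P(D\g)P+(DP)P^{-1}A+AP^{-1}(DP).
\]
The matrix $F'(A)$ commutes with $A$, and their product has eigenvalues
$f_i\lambda_i$. So the last two terms contribute $O(S)$. Since
$|Dh|\le C\sqrt K$ and $\cF\ge c$ by \eqref{trace},
\begin{equation}\label{diff}
|\cL(Du)|\le C(S+\sqrt K\cF).
\end{equation}

Fix $p\in\partial M$ and coordinates $z_j=x_j+\sqrt{-1}y_j$ centered at $p$,
with $\omega_{i\bar j}(p)=\delta_{ij}$ and $\rho=-c_px_n+O(|z|^2)$, where
$c_p>0$. Let $\Omega=M\cap\{|z|<r\}\subset U$, with $r$ small and independent
of $p$. The index $\alpha$ runs from $1$ to $n-1$.

Put $v=u-\varphi$. On $\partial M$ we have $dv=s\,d\rho$, where $|s|\le C$ by
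\eqref{barrier}. At $p$, the real Hessians of $v$ and $s(p)\rho$ agree on
$T_p\partial M$. So the purely tangential second derivatives of $u$ at $p$ are
bounded, and
\begin{equation}\label{tangential}
\g|_H=(\chi_\varphi+s\ddbar\rho)|_H .
\end{equation}

\subsection{The double normal derivative}
The next lemma simplifies a barrier argument of Caffarelli--Nirenberg--Spruck
\cite{CNS}, adapted to complex variables in \cite{Li,Y}.

\begin{lemma}\label{lem-tangential}
Along $\partial M$, the block $\g|_H$ lies in a compact subset of $\cC'$ that
is independent of $u$.
\end{lemma}

\begin{proof}
It suffices to find a uniform $\kappa\in(0,1)$ such that
\[
B=\big(\chi_\varphi+(s-\kappa)\ddbar\rho\big)|_H\in\cC'\quad\text{at }p .
\]
Indeed, by \eqref{tangential} and Lemma \ref{lem-barrier}, the bounded matrix
$\g|_H$ then satisfies $\g|_H-\kappa\epsilon_0I\in\cC'$.

Suppose $B\notin\cC'$. Then there is a linear functional $\mu$ with $\mu>0$ on
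$\cC'$, $\mu(I)=1$ and $\mu(B)\le0$. It is given by a semipositive matrix of
trace one, so it is uniformly bounded. Using a smooth unitary frame of
$\ker\partial\rho$ on $\bar\Omega$, let $\mu(\Theta)$ denote the value of $\mu$
on the restriction of a $(1,1)$-form $\Theta$ to $\ker\partial\rho$. Then $\mu$
is positive on admissible forms, annihilates every term with a factor
$\partial\rho$ or $\bar\partial\rho$, and satisfies
$\mu(\ddbar\rho)\ge\epsilon_0$. The function
\[
s_\mu=-\mu(\chi_\varphi)/\mu(\ddbar\rho)
\]
has uniformly bounded derivatives, and $\mu(B)\le0$ says that
\begin{equation}\label{contra}
s(p)\le s_\mu(p)+\kappa .
\end{equation}

Put $d=\tau|z|^2-\rho$. For a small fixed $\tau>0$,
\[
\mu(\ddbar d^2)\le2d\,(C\tau-\epsilon_0)+C\tau^2|z|^2\le-\epsilon_0d ,
\]
because $\tau|z|^2\le d$. Let $\bar u=\varphi+(s_\mu+2\kappa)\rho+Nd^2$. For a
large $N$, independent of $\kappa$, we have $\bar u\ge u$ on $\partial\Omega$
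and
\begin{equation}\label{musmall}
\mu(\chi_{\bar u})\le C\kappa+C|\rho|-N\epsilon_0d\le C\kappa
\quad\text{in }\Omega .
\end{equation}
If $u\le\bar u$ in $\Omega$, the normal derivatives at $p$ give
$s(p)\ge s_\mu(p)+2\kappa$, contrary to \eqref{contra}. So $u-\bar u$ has an
interior maximum. There $\chi_{\bar u}\ge\g$, so $\chi_{\bar u}$ is admissible
and $F(\chi_{\bar u})\ge\inf h$. Since $|\chi_{\bar u}|\le C$,
\eqref{compact} shows that $\chi_{\bar u}-c\,\omega$ is admissible at that
point, with $c$ independent of $\kappa$. Thus $\mu(\chi_{\bar u})>c$, which
contradicts \eqref{musmall} when $\kappa$ is small.
\end{proof}

Lemma \ref{lem-block} with $m=\sup h$ and the positivity of the trace now give
\begin{equation}\label{normal}
-C\le\g_{n\bar n}(p)\le C\Big(1+\sum_\alpha|\g_{\alpha\bar n}(p)|^2\Big).
\end{equation}

\subsection{The mixed derivatives}
By \eqref{tangential} and \eqref{normal}, Proposition \ref{prop-boundary}
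follows from the next lemma. The weight $K^{-1/2}$ in its proof is taken from
\cite{CP,Y}, which build on \cite{Chen,Guan}.

\begin{lemma}
$|\g_{\alpha\bar n}(p)|\le C\sqrt K$.
\end{lemma}

\begin{proof}
Let $D$ be one of $\partial_{x_\alpha},\partial_{y_\alpha}$. As $D\rho(p)=0$,
there is a complex linear function $\ell$ with
$D\rho=c_p\operatorname{Re}\ell+O(|z|^2)$. The real vector field
\[
X=D+\ell\,\partial_n+\bar\ell\,\partial_{\bar n}
\]
then satisfies $X\rho=O(|z|^2)$. Since $dv=s\,d\rho$ on $\partial M$,
\begin{equation}\label{onboundary}
|Xv|+\sum_\alpha|v_\alpha|^2\le C|z|^2\quad\text{on }\partial M\cap\bar\Omega .
\end{equation}
Because $\ell$ is holomorphic,
$\cL(\ell v_n)=\ell\,\cL v_n+F^{i\bar j}\ell_iv_{n\bar j}$, and the last term
is $O(S+\cF)$. By \eqref{diff},
\begin{equation}\label{LX}
|\cL(Xv)|\le C(S+\sqrt K\cF).
\end{equation}
Put $Y=\sum_\alpha F^{i\bar j}\g_{\alpha\bar j}\g_{i\bar\alpha}$. Again by
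\eqref{diff},
\begin{equation}\label{Lsquare}
\cL\sum_\alpha|v_\alpha|^2\ge\tfrac12Y-C\sqrt K(S+\sqrt K\cF).
\end{equation}

The endomorphism $E^i_k=F^{i\bar j}\g_{k\bar j}$ is self-adjoint for $\omega$,
with eigenvalues $f_i\lambda_i$. From
$f_i^2\lambda_i^2\le\cF f_i\lambda_i^2$ we get
$\sum_\alpha|E\partial_\alpha|^2\le\cF Y$. A Hermitian matrix is controlled by
its first $n-1$ columns and its trace, and $|\tr E|\le C\cF$ by \eqref{trace}.
Hence
\[
S^2\le C\cF(Y+\cF).
\]
Together with \eqref{LX} and \eqref{Lsquare}, this shows that
$\Phi=\pm Xv+K^{-1/2}\sum_\alpha|v_\alpha|^2$ satisfies
\[
\cL\Phi\ge\frac{c\,S^2}{\sqrt K\cF}-CS-C\sqrt K\cF\ge-C\sqrt K\cF .
\]

By \eqref{onboundary} and the bound $|\Phi|\le C\sqrt K$, we have
$\Phi\le C_1\sqrt K|z|^2$ on $\partial\Omega$. Also $\cL\rho\ge\epsilon_0\cF$,
by \eqref{monotone} and Lemma \ref{lem-barrier}. For a large uniform $N$ the
maximum principle therefore gives
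\[
\Phi+\sqrt K\,(N\rho-C_1|z|^2)\le0\quad\text{in }\bar\Omega ,
\]
with equality at $p$. Differentiating in $x_n$ at $p$, where $v_\alpha=0$ and
$|dv|\le C$, we find $|\partial_{x_n}Du(p)|\le C\sqrt K$. The derivative
$\partial_{y_n}Du(p)$ is purely tangential, hence bounded. The lemma follows.
\end{proof}

\section{The global second order estimate}\label{sec-global}

We prove Proposition \ref{prop-global} with a test function of the type used
in \cite{HMW,Sz}. Order the eigenvalues of $\g$ as
$\lambda_1\ge\dots\ge\lambda_n$. Then $f_1\le\dots\le f_n$ by concavity and
symmetry, and $|\lambda_i|\le n\lambda_1$ because the trace is positive. Put
$w=|\partial u|^2$ and
\[
W=\log\lambda_1+\frac{aw}K+\frac12(N-u)^2,
\]
where $a\in(0,1)$ and $N\ge1+2\sup|u|$ will be fixed below. Until then, $C$ is
independent of $a$ and $N$. Set $\delta=1/(24N^2)$.

The last two terms of $W$ are bounded once $N$ is fixed. So it suffices to
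show $\lambda_1\le CK$ at a maximum point $p$ of $W$, assuming that $p$ is
interior and that there
\begin{equation}\label{large}
\lambda_1\ge\frac{2K}{\delta\sqrt a}.
\end{equation}

\subsection{Choice of coordinates}
Choose coordinates centered at $p$ such that, at $p$,
\[
\omega_{i\bar j}=\delta_{ij},\qquad\g_{i\bar j}=\lambda_i\delta_{ij},\qquad
\partial_1\omega_{i\bar j}=0\quad\text{for all }i,j .
\]
To arrange the last condition, substitute $z_j+\frac12\sum b^j_{ik}z_iz_k$ for
$z_j$, where $b^j_{i1}=b^j_{1i}=-\partial_1\omega_{i\bar j}(p)$ and the other
coefficients vanish. Related normalizations are used in \cite{GL}.

Since $\g_{1\bar1}/\omega_{1\bar1}\le\lambda_1$ with equality at $p$, we may
replace $\lambda_1$ by $\g_{1\bar1}/\omega_{1\bar1}$ in $W$. The new function,
still called $W$, is smooth near $p$ and has a local maximum there. All
computations below are at $p$. Put
\[
\beta_i=\partial_i\log\g_{1\bar1},\qquad
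Q=\sum_if_i\Big(\lambda_i^2+\sum_k|u_{ik}|^2\Big).
\]

\subsection{The three terms}
For $A=\diag(\lambda)$ and any complex matrix $B$, the second derivative of $F$
is given by the standard formula (see \cite{And,Sz})
\[
F''(A)[B,B^*]=\sum_{i,j}f_{ij}B_{ii}\overline{B_{jj}}
+\sum_{i\ne j}\frac{f_i-f_j}{\lambda_i-\lambda_j}|B_{ij}|^2 .
\]
The quotients are read as limits when $\lambda_i=\lambda_j$. By concavity, the
first sum and each quotient are nonpositive.

Apply $\partial_1\partial_{\bar1}$ to \eqref{local}. We have
$\partial_1P=\partial_{\bar1}P=0$,
$\partial_1\partial_{\bar1}\g_{i\bar i}
=\partial_i\partial_{\bar i}\g_{1\bar1}+O(1)$ and
$|h_{1\bar1}|\le C(K+\lambda_1)\le C\lambda_1\cF$. Keeping only the terms with
$j=1$ in the second sum above,
\[
\cL\g_{1\bar1}\ge\sum_i\frac{f_i-f_1}{\lambda_1+|\lambda_i|}
|\partial_1\g_{i\bar1}|^2-C\lambda_1\cF .
\]
Now $\partial_1\g_{i\bar1}=\lambda_1\beta_i+O(1)$, so
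$|\partial_1\g_{i\bar1}|^2\ge\lambda_1(\lambda_1-1)|\beta_i|^2-C\lambda_1$.
Dividing by $\lambda_1$ and subtracting $\sum f_i|\beta_i|^2$, we obtain
\begin{equation}\label{term1}
\cL\log\g_{1\bar1}\ge-\sum_i\gamma_i|\beta_i|^2-C\cF,\qquad
\gamma_i:=f_1+(f_i-f_1)\frac{1+|\lambda_i|}{\lambda_1+|\lambda_i|}.
\end{equation}
Since $\lambda_1\ge1/\delta$ and $f_j\lambda_j^2\le Q$ for each $j$,
\begin{equation}\label{gamma}
0<\gamma_i\le f_i,\qquad
\gamma_i\le f_1+f_i\frac{1+|\lambda_i|}{\lambda_1}
\le2\delta f_i+\frac Q{\delta\lambda_1^2}.
\end{equation}

Next, $w=\omega^{k\bar l}u_ku_{\bar l}$ and
$u_{i\bar k}=\lambda_i\delta_{ik}+O(1)$. The product rule and \eqref{diff} give
\[
\cL w\ge\tfrac34Q-C\sqrt K\sum_if_i\Big(|\lambda_i|+\sum_k|u_{ik}|\Big)-CK\cF .
\]
By the Cauchy--Schwarz inequality, applied here and to the formula for $w_i$,
\begin{equation}\label{term2}
\cL w\ge\tfrac12Q-CK\cF,\qquad\sum_if_i|w_i|^2\le CK(Q+K\cF).
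\end{equation}

Finally, fix $\epsilon>0$ such that $\chi-2\epsilon\omega$ is admissible on
$\bar M$. By \eqref{unbounded} there is a uniform $R$ with
$f(\epsilon+R,\epsilon,\dots,\epsilon)\ge\sup h$. By \eqref{monotone}, the
matrix $B=\chi-\epsilon I+\diag(R,0,\dots,0)$ satisfies $F(B)\ge F(\g)$.
Concavity gives
\[
0\le F'(\g)(B-\g)=-\cL u-\epsilon\cF+Rf_1 .
\]
Since $N/2\le N-u\le2N$, it follows that
\begin{equation}\label{term3}
\cL\,\tfrac12(N-u)^2\ge\sum_if_i|u_i|^2+\tfrac12N\epsilon\cF-2NRf_1 .
\end{equation}

\subsection{Completion of the proof}
The condition $W_i=0$ reads $\beta_i=-aw_i/K+(N-u)u_i+O(1)$. Hence
\[
|\beta_i|^2\le3a^2|w_i|^2/K^2+12N^2|u_i|^2+C .
\]
Use the first bound in \eqref{gamma} on the first and third terms, and the
second bound on the middle term. By \eqref{term2} and $24N^2\delta=1$,
\[
\sum_i\gamma_i|\beta_i|^2\le\frac{Ca^2Q}K+\sum_if_i|u_i|^2
+\frac{KQ}{2\delta^2\lambda_1^2}+C\cF .
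\]
Combining this with \eqref{term1}, \eqref{term2} and \eqref{term3}, we get
\[
0\ge\cL W\ge\Big(\frac a2-C_1a^2-\frac{K^2}{2\delta^2\lambda_1^2}\Big)\frac QK
+\Big(\frac{N\epsilon}2-C_1\Big)\cF-2NRf_1 ,
\]
where $C_1\ge1$ is independent of $a$ and $N$. Fix $a=1/(4C_1)$ and
$N\ge2C_1/\epsilon$. By \eqref{large} the first bracket is at least $a/8$, and
$Q\ge f_1\lambda_1^2$. Dividing by $f_1>0$ gives $\lambda_1^2\le16NRK/a$. Thus
$\lambda_1\le CK$ at $p$, and Proposition \ref{prop-global} is proved.\qed

\end{document}
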